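\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Chc}{Chc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\im}{Im}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\DD}{\mathcal{D}}
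\newcommand{\g}{\mathfrak{g}}
\newcommand{\Cc}{\mathscr{C}^{\infty}_{c}}

\title[Transfer of discrete series characters via orbital integrals]{Transfer of discrete series characters for unitary groups of equal rank: the Cauchy--Harish-Chandra integral as an orbital integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Merino proved T. Przebinda's conjecture on the transfer of characters for the discrete series of the dual pair $(\U(p,q),\U(r,s))$, $p+q=r+s$. We give a shorter proof, which uses neither a formula for the characters nor the Bernon--Przebinda theory. On a generating set of test functions, the Cauchy--Harish-Chandra integral is an orbital integral of a matrix coefficient of the Weil representation. The theorem then follows from Schur orthogonality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a real symplectic space, $(\omega,\HH)$ the Weil representation of the metaplectic group $\widetilde{\Sp}(W)$, and $(G,G')$ an irreducible reductive dual pair in $\Sp(W)$. A tilde denotes a preimage in $\widetilde{\Sp}(W)$. Write $\mathscr{R}(\tG,\omega)$ for the set of irreducible admissible representations of $\tG$ which are quotients of the space $\HH^{\infty}$ of smooth vectors. For such a representation $\Pi$, R. Howe \cite{How} showed that the maximal $\Pi$-isotypic quotient of $\HH^{\infty}$ is $\Pi\otimes\Pi'_{1}$, where $\Pi'_{1}$ is a representation of $\tG'$ of finite length with a unique maximal submodule. Its irreducible quotient is denoted by $\Pi'=\theta(\Pi)$.

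To describe $\theta$ in terms of characters, T. Przebinda \cite{Prz00} attached a distribution $\Chc_{\tilde h}$ on $\tG'$ to each regular element $\tilde h$ of $\tG$. This is the Cauchy--Harish-Chandra integral, recalled in Section \ref{SecChc}. For an invariant function $F$ on $\tG$ and $\varphi\in\Cc(\tG')$, one sets
\begin{equation}\label{ChcStar}
\Chc^{*}(F)(\varphi)=\sum_{H}\frac{1}{|\mathscr{W}(H)|}\int_{\widetilde{H}^{\rm reg}}F(\tilde h)\,\bigl|\det(1-\Ad(h^{-1}))_{\g/\mathfrak{h}}\bigr|\,\Chc_{\tilde h}(\varphi)\,d\tilde h ,
\end{equation}
where $H$ runs over the conjugacy classes of Cartan subgroups of $G$. For Zariski connected groups, his conjecture reads as follows.

\begin{conj}\label{Conj}
Suppose that the rank of $G$ is at most that of $G'$. Let $\Pi\in\mathscr{R}(\tG,\omega)$ have contragredient $\Pi^{\vee}$. Then $\Chc^{*}(\Theta_{\Pi^{\vee}})$ equals the character $\Theta_{\Pi'_{1}}$ up to a constant.
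\end{conj}

The conjecture holds for compact $G$ \cite{Prz00} and for unitary representations in the stable range \cite{Prz18}. A. Merino \cite{Mer} established it for the discrete series of unitary groups of equal rank. We reprove his theorem in the following form. Note that $\Theta_{\Pi^{\vee}}=\overline{\Theta_{\Pi}}$ when $\Pi$ is unitary.

\begin{theo}\label{Main}
Let $(G,G')=(\U(p,q),\U(r,s))$ with $p+q=r+s$, and let $\Pi$ be a genuine discrete series representation of $\tG$. The integrals defining $\Chc^{*}(\overline{\Theta_{\Pi}})$ converge absolutely. If $\Pi\notin\mathscr{R}(\tG,\omega)$, then $\Chc^{*}(\overline{\Theta_{\Pi}})=0$. Otherwise $\Pi'_{1}=\Pi'$ is a discrete series representation, and
\[
\Chc^{*}(\overline{\Theta_{\Pi}})=C\,\Theta_{\Pi'_{1}},\qquad C\neq0 .
\]
\end{theo}

The proof in \cite{Mer} rests on three papers of F. Bernon and T. Przebinda \cite{BP1,BP2,BP3}, which show that $\Chc^{*}$ preserves invariant eigendistributions. Their explicit formulas are used to evaluate the transfer on the compact Cartan subgroup and, by a long computation, to bound it on all the others. Harish-Chandra's uniqueness theorem then identifies it as a discrete series character, whose parameter is compared with A. Paul's description of $\theta$.

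Our proof needs none of these steps, and it treats all Cartan subgroups at once. Let $n=p+q$. Then $W$ is the space of $n\times n$ matrices, and $G$ acts freely on the invertible ones. We first consider test functions $\varphi$ whose Fourier transform, in Cayley coordinates, is divisible by a high power of the determinant. For these, unfolding shows that $\Chc_{\tilde h}(\varphi)$ is an orbital integral of a matrix coefficient of $\omega$ (Section \ref{SecOrbital}). Weyl's integration formula turns \eqref{ChcStar} into a pairing with the orthogonal projection of $\HH$ onto $\Pi\otimes\Pi'$, and Fourier inversion does the same for $\Theta_{\Pi'}(\varphi)$ (Sections \ref{SecDS} and \ref{SecProof}). Finally, a short computation in the Weyl algebra shows that these test functions suffice (Section \ref{SecGen}).

Besides standard harmonic analysis, we use Howe's duality theorems, Paul's dichotomy theorem, and the description of the Harish-Chandra homomorphism by Levasseur and Stafford. The equality $\Pi'_{1}=\Pi'$ is a separate matter, for which \cite{Mer} refers to J.-S. Li \cite{Li90}. We deduce it in Section \ref{SecBig} from the doubling method.

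Several ideas come from earlier work. Matrix coefficients of $\omega$ were used as matching test functions by W. T. Gan \cite{Gan}, and by B. Mesland and M. H. \c{S}eng\"un \cite{MS}, for $p$-adic pairs of equal rank. Lemma \ref{LemPhi} is an elementary variant of the local Rallis inner product formula of \cite{GI} and of the decomposition by signatures of \cite{KV}. Lemma \ref{LemProj} is essentially contained in \cite{Li90,Prz93}. In \cite{Mer} the identity \eqref{TT} appears after the main theorem, whereas here it is the starting point. Working first with special test functions, by non-stationary phase, is also the strategy of \cite{Prz18}. To our knowledge, the new points are Propositions \ref{PropOrb} and \ref{PropGen}.

\section{Weil representation and Cauchy--Harish-Chandra integral}\label{SecChc}

\begin{nota}
We follow \cite{AP}. For a set $M$ of endomorphisms, $M^{c}$ consists of those $a\in M$ for which $a-1$ is invertible, and $c(a)=(a+1)(a-1)^{-1}$ is the Cayley transform. For $x\in\mathfrak{sp}(W)$, let $\chi_{x}(w)=\exp(\frac{\pi i}{2}\langle xw,w\rangle)$. Let $\Theta$ be the character of $\omega$. The Weyl transform identifies $\omega(\tilde a)$ with a tempered distribution $T(\tilde a)$ on $W$, and
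\[
T(\tilde a)=\Theta(\tilde a)\chi_{c(a)},\qquad T(\tilde a^{-1})=\overline{T(\tilde a)}\qquad(a\in\Sp(W)^{c}).
\]
Both $\Theta$ and $T$ are multiplicative under orthogonal sums. We fix a preimage $\iota$ of $-1$. It is central, and $T(\iota)$ is the constant function $\Theta(\iota)$.

For a compactly supported measure $\Psi$, let $T(\Psi)=\int T(\tilde a)\,d\Psi(\tilde a)$. If $\Psi$ is smooth on $\widetilde{\Sp}(W)$, then $T(\Psi)$ lies in the Schwartz space $S(W)$ and
\begin{equation}\label{Trace}
\tr\bigl(\omega(\tilde a)\omega(\Psi)\bigr)=T(\tilde a)\bigl(T(\Psi)\bigr).
\end{equation}
For $\phi\in S(W)$ and $u,v\in\HH$, put
\[
f_{\phi}(\tilde a)=T(\tilde a)(\phi),\qquad f_{u,v}(\tilde a)=\langle\omega(\tilde a)u,v\rangle .
\]
The first formula also defines $f_{\phi}$ on $\widetilde{\Sp}(W)^{c}$ for $\phi\in L^{1}(W)$. There is an $\Sp(W)$-equivariant isomorphism $u\otimes\bar v\mapsto\phi_{u,v}$ from $\HH^{\infty}\widehat{\otimes}\,\overline{\HH^{\infty}}$ onto $S(W)$ such that $f_{\phi_{u,v}}=f_{u,v}$.
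\end{nota}

Let $H$ be a Cartan subgroup of $G=\U(p,q)$, with split part $A$. Let $A'$ be the centralizer of $A$ in $\Sp(W)$, and $A''$ the centralizer of $A'$. The weight spaces of $A$ give
\begin{equation}\label{Factors}
W=W^{A}\oplus\bigoplus_{j=1}^{l}(U_{j}\oplus U_{j}^{*}),\quad A'=\Sp(W^{A})\times\prod_{j=1}^{l}\GL_{\mathbb{R}}(U_{j}),\quad A''=\{\pm1\}\times(\mathbb{R}^{\times})^{l},
\end{equation}
where the first factor is omitted if $W^{A}=0$. The group $A''$ is cocompact in $H$. We choose Haar measures so that $H/A''$ has volume one, and we give each double cover the measure which agrees locally with that of its base.

Przebinda \cite{Prz00} defines a conjugation invariant generalized function on $\widetilde{A'}$ by
\[
\Chc(\Psi)=\int_{A''\backslash W}T(\Psi)(w)\,d\dot w ,
\]
where $\Psi$ is a smooth compactly supported measure on $\widetilde{A'}$. For $\Psi$ supported in $\widetilde{A'}{}^{c}$, the integral converges absolutely. The distribution $\Chc$ is the tensor product of those attached to the factors in \eqref{Factors}.

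For regular $\tilde h\in\widetilde{H}$, he shows that the wave front set of $\Chc$ avoids the conormal bundle of $\tilde h\tG'$. By definition, $\Chc_{\tilde h}$ is the pull-back of $\Chc$ by $\tilde g'\mapsto\tilde h\tilde g'$. It is an invariant distribution on $\tG'$. The wave front condition is open over compact sets, so $\tilde a\mapsto\Chc_{\tilde a}(\varphi)$ is defined and smooth near $\tilde h$ in $\widetilde{A'}$ \cite[Section 8.2]{Hor}. Identifying $\varphi$ with the measure $\varphi\,d\tilde g'$, we therefore have
\begin{equation}\label{Limit}
\Chc_{\tilde h}(\varphi)=\lim_{\varepsilon\to0}\Chc(\Psi_{\varepsilon}*\varphi)
\end{equation}
for any smooth measures $\Psi_{\varepsilon}$ of bounded total variation whose masses tend to $1$ and whose supports shrink to $\tilde h$.

\begin{rema}
The normalization of measures is left implicit in \cite{Mer}, and the conjecture is written there with $\Theta_{\Pi}$ in place of $\Theta_{\Pi^{\vee}}$. We follow Przebinda's conventions, both of which are displayed in the $p$-adic statement \cite[Conjecture 1]{LP}. With the definitions above, the contragredient is forced by central characters, see \eqref{Central}. Since $\Pi\mapsto\Pi^{\vee}$ permutes the discrete series, Theorem \ref{Main} computes $\Chc^{*}(\Theta_{\Pi})$ as well.
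\end{rema}

The next lemma extends \eqref{Trace} to $A'$.

\begin{lemme}\label{LemTrace}
Let $\Psi$ be a smooth compactly supported measure on $\widetilde{A'}{}^{c}$, and let $\tilde b\in\widetilde{A'}{}^{c}$. Then
\[
\Chc(\delta_{\iota^{-1}}*\Psi*\delta_{\tilde b})=\Theta(\iota)^{-1}\int_{A''\backslash W}T(\Psi)(w)\,T(\tilde b)(w)\,d\dot w .
\]
\end{lemme}

\begin{proof}
Both sides are multiplicative with respect to \eqref{Factors}, so we treat one factor at a time. For the symplectic factor, $A''$ is finite and we may integrate over the whole space. By \eqref{Trace} with $\tilde a=\iota$, the left side is $\Theta(\iota)^{-1}\tr(\omega(\Psi)\omega(\tilde b))$. By \eqref{Trace} with $\tilde a=\tilde b$, so is the right side.

On a factor $\GL_{\mathbb{R}}(U)$ we have $\Theta(\tilde a)=\gamma(\tilde a)|\det(a-1)|^{-1}$, where $\gamma$ is a character and determinants are taken on $U$. Let $\mu(x)=\int_{\mathbb{R}^{\times}\backslash(U\oplus U^{*})}\chi_{x}$, a generalized function of $x\in{\rm End}(U)$. Integrating over $U^{*}$ first shows that $\mu(x)$ is a constant multiple of $\int_{\mathbb{R}^{\times}\backslash U}\delta(xu)\,du$. Hence $\mu(a_{1}xa_{2})=|\det(a_{1}a_{2})|^{-1}\mu(x)$ for invertible $a_{1},a_{2}$, and
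\[
\Chc(\tilde a)=\Theta(\tilde a)\,\mu(c(a))=\gamma(\tilde a)\,\mu(a+1).
\]
The last expression is a measure which does not charge the set $\det(a-1)=0$, and it gives $\Chc$ on the whole group. Now $1-ab=-\frac12(a-1)(c(a)+c(b))(b-1)$ and $\Theta(\iota)=2^{-\dim U}\gamma(\iota)$. Therefore
\[
\Chc(\iota^{-1}\tilde a\tilde b)=\Theta(\iota)^{-1}\Theta(\tilde a)\Theta(\tilde b)\,\mu(c(a)+c(b)).
\]
Since $\chi_{c(a)+c(b)}=\chi_{c(a)}\chi_{c(b)}$, integrating against $\Psi$ gives the lemma.
\end{proof}

\section{$\Chc$ as an orbital integral for unitary groups of equal rank}\label{SecOrbital}

We fix $G'=\U(r,s)$, with $r+s=n$, and let the other group vary. Let $I'$ and $I_{k}$ be the diagonal sign matrices of signatures $(r,s)$ and $(k,n-k)$. For $0\leq k\leq n$, the group $G_{k}=\U(k,n-k)$ and $G'$ act on $W={\rm M}_{n}(\mathbb{C})$ by $w\mapsto gwg'^{-1}$. They form a dual pair for the form $\im\tr(I'w_{2}^{*}I_{k}w_{1})$, where $*$ is the conjugate transpose. An index $k$ refers to this pair, and we drop it when $k=p$.

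For every $k$, the cover $\tG'$ is $\{(g',\xi):\xi^{2}=\det(g')^{n}\}$. The classical formula for the character of $\omega$ on unitary groups (recalled in \cite[Section 2]{BP3}) reads
\begin{equation}\label{Theta}
\Theta(g',\xi)=\pm\,\xi\det(1-g')^{-n},\qquad\Theta_{k}=\sigma_{k}\Theta ,
\end{equation}
with constant signs $\pm$ and $\sigma_{k}$. In particular $\overline{\Theta}=\pm\Theta$ on $\tG'^{c}$.

In the coordinate $x=c(g')\in\g'^{c}$, Haar measure has density proportional to $|\det(x-1)|^{-2n}$, while $|\Theta|^{2}$ is proportional to $|\det(x-1)|^{2n}$. So $c$ maps $|\Theta|^{2}d\tilde g'$ to a Lebesgue measure $dx$ on $\g'$.

Let $\Herm$ be the space of hermitian $n\times n$ matrices. We pair it with $\g'$ by $(x,y)=-\frac14\im\tr(xI'y)$, give it the dual measure $dy$, and put $\hat\psi(y)=\int_{\g'}\psi(x)e^{2\pi i(x,y)}dx$. For the $k$-th pair,
\[
\chi_{x}(w)=e^{2\pi i(x,\tau_{k}(w))}\quad(x\in\g'),\qquad\text{where }\tau_{k}(w)=w^{*}I_{k}w .
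\]
The genuine functions in $\Cc(\tG'^{c})$, that is, those which are odd under the kernel of the covering, are exactly the functions
\begin{equation}\label{PhiPsi}
\varphi=\overline{\Theta}\cdot(\psi\circ c),\qquad\psi\in\Cc(\g'^{c}).
\end{equation}
For these, $T_{k}(\varphi)=\sigma_{k}\,\hat\psi\circ\tau_{k}$.

\begin{defn}
Let $\DD$ be the constant coefficient operator on $\g'$ such that $\widehat{\DD\psi}(y)=\det(y)\hat\psi(y)$. It is a multiple of $\det(\partial/\partial x_{ij})$. We denote by $\TT_{N}$ the space of functions \eqref{PhiPsi} with $\psi\in\DD^{N}\Cc(\g'^{c})$.
\end{defn}

Let $W^{\times}=\GL_{n}(\mathbb{C})$. The map $\tau_{k}$ makes $W^{\times}$ a principal $G_{k}$-bundle over the set $\Omega_{k}\subseteq\Herm$ of matrices of signature $(k,n-k)$. The maps $w\mapsto wm$ and $y\mapsto m^{*}ym$ both multiply Lebesgue measure by $|\det m|^{2n}$. We can therefore normalize the Haar measure of $G_{k}$ so that
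\begin{equation}\label{Fibres}
\int_{W}\phi(w)\,dw=\int_{\Omega_{k}}\int_{G_{k}}\phi(gw)\,dg\,dy\qquad(y=\tau_{k}(w)).
\end{equation}

\begin{nota}
Let $|\cdot|$ be the Hilbert--Schmidt norm, and $\nu(w)=|w|^{2}+|w^{-1}|^{2}$ on $W^{\times}$. For $m\in{\rm M}_{n}(\mathbb{C})$, let $\partial_{m}$ be the vector field $w\mapsto wm$. A \emph{right derivative} is a product, possibly empty, of such fields. From now on $N>2n^{2}+1$ is so large that $\int_{G_{k}}|g|^{-2N}dg<\infty$ for all $k$.
\end{nota}

\begin{lemme}\label{LemPhi}
For $\varphi\in\TT_{N}$ there are smooth functions $\phi_{0},\dots,\phi_{n}$ on $W^{\times}$ such that:
\begin{enumerate}
\item every right derivative of $\phi_{k}$ is $O(\nu^{-N})$;
\item $\int_{G_{k}}\phi_{k}(gw)\,dg=T_{k}(\varphi)(w)$ for $w\in W^{\times}$;
\item $\varphi(\tilde g')=\sum_{k}f_{\phi_{k}}(\tilde g'^{-1})$ for $\tilde g'\in\tG'^{c}$, where $f_{\phi_{k}}$ is formed with $T_{k}$.
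\end{enumerate}
\end{lemme}

\begin{proof}
The integral $J(w)=\int_{G_{k}}\nu(gw)^{-N}dg$ converges because $|g|^{2}\leq\nu(gw)\nu(w)$. Put
\[
\phi_{k}=\nu^{-N}J^{-1}\,T_{k}(\varphi).
\]
Since $J$ and $T_{k}(\varphi)$ are $G_{k}$-invariant, (2) holds.

The right derivatives of $\nu^{-N}$ are $O(\nu^{-N})$, so those of $J$ are $O(J)$. For (1), it remains to see that the right derivatives of $T_{k}(\varphi)$ are $O(J)$. Let $y=\tau_{k}(w)$ have eigenvalues $y_{j}$, and put $\nu'(y)=\sum_{j}(|y_{j}|+|y_{j}|^{-1})$. The orbit $G_{k}w$ contains a point $w_{0}=\diag(|y_{j}|^{1/2})u$ with $u$ unitary, and $\nu(w_{0})=\nu'(y)$. Integrating over a fixed compact neighbourhood of $1$ in $G_{k}$ shows that $J(w)=J(w_{0})$ is at least a constant times $\nu'(y)^{-N}$. On the other hand, a right derivative of $T_{k}(\varphi)$ is $\det(y)^{N}$ times a Schwartz function of $y$. It is $O(\nu'(y)^{-N})$, since $\det(y)\nu'(y)$ has polynomial growth.

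Finally, let $x=c(g')$. By \eqref{Theta}, \eqref{Fibres} and (2),
\[
f_{\phi_{k}}(\tilde g'^{-1})=\overline{\Theta(\tilde g')}\int_{\Omega_{k}}\hat\psi(y)e^{-2\pi i(x,y)}\,dy .
\]
The sets $\Omega_{k}$ partition $\Herm$ up to a null set, so (3) is Fourier inversion.
\end{proof}

\begin{prop}\label{PropOrb}
Let $\varphi\in\TT_{N}$, let $\phi=\phi_{p}$, and let $H$ be any Cartan subgroup of $G$. For almost every $\tilde h\in\widetilde{H}$,
\[
\Chc_{\iota^{-1}\tilde h}(\varphi)=\Theta(\iota)^{-1}\int_{G/H}f_{\phi}(g\tilde hg^{-1})\,d\dot g .
\]
\end{prop}

\begin{proof}
Let $M=n^{2}+1$. The function $(1+|z|)^{-M}$ is integrable on $\g$. By Weyl's integration formula, almost every $h$ is regular, lies in $H^{c}$, and satisfies
\begin{equation}\label{Finite}
\int_{G/A''}(1+|gxg^{-1}|)^{-M}d\dot g<\infty,\qquad x=c(h).
\end{equation}
Fix such an $h$. Let $\mathfrak{a}'$ be the Lie algebra of $A'$, and choose $\Phi\in\Cc(\mathfrak{a}')$ of integral $1$. Let $\Psi_{\varepsilon}$ be the measure supported near $\tilde h$ such that $c$ maps $\Theta\Psi_{\varepsilon}$ to $\Theta(\tilde h)\varepsilon^{-\dim\mathfrak{a}'}\Phi((z-x)/\varepsilon)\,dz$. Then
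\[
T(\Psi_{\varepsilon})(w)=\Theta(\tilde h)\,\chi_{x}(w)\,\eta(\varepsilon Q(w)),
\]
where $Q(w)$ is the linear form $z\mapsto\langle zw,w\rangle$ on $\mathfrak{a}'$, and $\eta$ is a Schwartz function with $\eta(0)=1$. Apply Lemma \ref{LemTrace}, integrated against $\varphi$, insert Lemma \ref{LemPhi}(2), and unfold. This gives
\begin{equation}\label{Unfold}
\Chc(\delta_{\iota^{-1}}*\Psi_{\varepsilon}*\varphi)=\frac{\Theta(\tilde h)}{\Theta(\iota)}\int_{G/A''}\int_{W}\chi_{gxg^{-1}}(w)\,\eta(\varepsilon Q(g^{-1}w))\,\phi(w)\,dw\,d\dot g .
\end{equation}
Setting $\varepsilon=0$ on the right gives the integral we want, because $H/A''$ has volume one. In view of \eqref{Limit}, it remains to justify the unfolding and the passage to the limit.

One majorant serves both purposes. Put $z=gxg^{-1}$ and $Y(w)=w^{*}I_{p}zw$, a skew-hermitian matrix. Since $1+|z|\leq\nu(w)(1+|Y(w)|)$ and $N>M+n^{2}$, we have
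\begin{equation}\label{Majorant}
\int_{W}(1+|Y(w)|)^{-M}\nu(w)^{-N}dw\leq C(1+|z|)^{-M},
\end{equation}
which is integrable over $G/A''$ by \eqref{Finite}.

The coordinates of $Q$ span the $A$-invariant quadratic forms on $W$. With $v=g^{-1}w$ we have $Y(w)=v^{*}I_{p}xv$, which is $A$-invariant in $v$. Hence $|Y(w)|\leq C|Q(g^{-1}w)|$. So for fixed $\varepsilon>0$ the double integral in \eqref{Unfold} converges absolutely by \eqref{Majorant}, and the unfolding is legitimate.

Each $\partial_{m}$ commutes with $G$, so it acts linearly on $Q$. The right derivatives of $w\mapsto\eta(\varepsilon Q(g^{-1}w))$ are therefore bounded uniformly in $\varepsilon$ and $g$. Moreover,
\[
\partial_{m}Y=m^{*}Y+Ym,\qquad\partial_{m}\chi_{z}=i\ell_{m}\chi_{z},\qquad\ell_{m}=\tfrac{\pi}{2}\im\tr\bigl((I'm^{*}+mI')Y\bigr).
\]
When $m$ runs over a real basis of ${\rm M}_{n}(\mathbb{C})$, the sum $\sum\ell_{m}^{2}$ is comparable to $|Y|^{2}$. The operator $(1+\sum\ell_{m}^{2})^{-1}(1-i\sum\ell_{m}\partial_{m})$ fixes $\chi_{z}$, and all right derivatives of its coefficients are $O((1+|Y|)^{-1})$, uniformly in $z$. Integrate by parts $M$ times with this operator. The fields $\partial_{m}$ are complete on $W^{\times}$ and have constant divergence, so by Lemma \ref{LemPhi}(1) there are no boundary terms. The inner integral in \eqref{Unfold} is thus bounded by a constant times \eqref{Majorant}, uniformly in $\varepsilon$ and $g$. Dominated convergence finishes the proof.
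\end{proof}

\section{Invariant differential operators and test functions}\label{SecGen}

We first recall the Harish-Chandra homomorphism for $\g'_{\mathbb{C}}=\mathfrak{gl}_{n}(\mathbb{C})$. Let $\mathscr{A}(\g')$ be the algebra of differential operators on $\g'$ with complex polynomial coefficients. For $X\in\g'$, let $X^{\natural}$ be the vector field of the adjoint action. Let $\mathscr{A}_{n}=\mathbb{C}[x_{1},\dots,x_{n},\partial_{1},\dots,\partial_{n}]$ be the Weyl algebra of the diagonal matrices, and $\pi=\prod_{i<j}(x_{i}-x_{j})$. For an invariant operator $B$, define $\rad(B)$ by requiring $\rad(B)(\pi f)=\pi Bf$ on diagonal matrices, for all invariant polynomials $f$.

\begin{theo}[\cite{HC57,Wal93,LS1,LS2}]\label{TheoLS}
The map $\rad$ is an algebra homomorphism from $\mathscr{A}(\g')^{G'}$ onto the $\mathscr{S}_{n}$-invariants of $\mathscr{A}_{n}$. Its kernel lies in the left ideal of $\mathscr{A}(\g')$ generated by the $X^{\natural}$. On invariant operators with constant coefficients, $\rad$ is Chevalley's restriction map.
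\end{theo}

Let $Z\cong\U(1)$ be the common centre of $G$ and $G'$.

\begin{prop}\label{PropGen}
For every $N$, the genuine functions in $\Cc(\tG')$ are spanned by the $\widetilde{Z}$-translates of $\TT_{N}$, together with the derivatives of genuine test functions along the vector fields of the conjugation action.
\end{prop}

\begin{proof}
The $\widetilde{Z}$-translates of $\tG'^{c}$ cover $\tG'$. By a partition of unity, it suffices to treat a function of the form \eqref{PhiPsi}. We work with $\psi$, on which conjugation acts through the fields $X^{\natural}$.

Let $\rho_{t}$ be translation by $\exp(it\,{\rm Id})\in\tG'$. Differentiating $c$ and \eqref{Theta}, we find that its generator acts on $\psi$ by
\[
E=-\tfrac{i}{2}\bigl((x^{2}-1)\cdot\partial+n\tr x\bigr),
\]
where $(x^{2}-1)\cdot\partial$ is the derivative in the direction $x^{2}-1$. This field multiplies $\pi$ by $(n-1)\sum x_{j}$. Hence $\rad(E)=-\frac{i}{2}L$, where
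\[
L=\sum_{j}\bigl((x_{j}^{2}-1)\partial_{j}+x_{j}\bigr).
\]
Also, $\rad(\DD)$ is a nonzero multiple of $\partial_{1}\cdots\partial_{n}$.

Let $\mathfrak{J}$ be the left ideal of $\mathscr{A}_{n}$ generated by the iterated commutators $(\ad L)^{j}(\partial_{1}\cdots\partial_{n})^{N}$, $j\geq0$. We claim that $1\in\mathfrak{J}$. The ideal is stable under $\ad L$, hence under right multiplication by $L$. By Leibniz's rule,
\[
\partial^{\alpha}L\equiv\sum_{j}\alpha_{j}^{2}\,\partial^{\alpha-e_{j}}\pmod{\mathscr{A}_{n}\partial^{\alpha}} .
\]
Choose $\partial^{\alpha}\in\mathfrak{J}$ with $\alpha$ lexicographically minimal. Suppose $\alpha\neq0$, and let $l$ be the first index with $\alpha_{l}>0$. Multiply the congruence on the left by $\partial_{l+1}\cdots\partial_{n}$. The terms with $j>l$ become multiples of $\partial^{\alpha}$, so $\partial^{\alpha-e_{l}+e_{l+1}+\dots+e_{n}}\in\mathfrak{J}$. This contradicts minimality and proves the claim.

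Write $1$ in terms of the generators of $\mathfrak{J}$, average the coefficients over $\mathscr{S}_{n}$, and lift the relation by Theorem \ref{TheoLS}. Then transpose it, noting that $E$, $\DD$ and the $X^{\natural}$ are their own transposes up to sign. Applied to $\psi$, the result is a finite sum
\[
\psi=\sum_{j}\bigl((\ad E)^{j}\DD^{N}\bigr)\psi_{j}+\sum_{l}X_{l}^{\natural}\psi'_{l},
\]
where the test functions $\psi_{j}$ and $\psi'_{l}$ are supported in the support of $\psi$.

Finally, $E$ and the constant vector fields lie in a finite dimensional Lie algebra. It consists of the operators $v+\frac12{\rm div}\,v$, where $v$ is a vector field of the form $x\mapsto a+bx+xb'+xux$. So the operators $(\ad E)^{j}\DD^{N}$ span a finite dimensional space. For any $\varepsilon>0$, this space is also spanned by the operators $e^{t\ad E}\DD^{N}$ with $|t|<\varepsilon$. Take $\varepsilon$ so small that the corresponding translates of the support of $\varphi$ stay in $\tG'^{c}$. Then $(e^{t\ad E}\DD^{N})\psi_{j}=\rho_{t}\DD^{N}\rho_{-t}\psi_{j}$, which lies in a translate of $\TT_{N}$.
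\end{proof}

\section{Discrete series representations and Paul's dichotomy}\label{SecDS}

For an irreducible unitary representation $\Pi$ of $\tG$, let $P_{\Pi}$ be the orthogonal projection onto the $\Pi$-isotypic subspace, in $\HH$ or in the right regular representation. Let $\Pi$ be in the discrete series, with formal degree $d_{\Pi}$, and let $\mathscr{C}(\tG)$ be Harish-Chandra's Schwartz space. Then $f\mapsto\int|\Theta_{\Pi}f|$ is a continuous seminorm on $\mathscr{C}(\tG)$ \cite{HC66}, and Schur orthogonality gives
\begin{equation}\label{Schur}
(P_{\Pi}f)(1)=d_{\Pi}\int_{\tG}\overline{\Theta_{\Pi}(\tilde g)}f(\tilde g)\,d\tilde g\qquad(f\in\mathscr{C}(\tG)).
\end{equation}
By Lemma \ref{LemEstimate}, the formula $T(\overline{\Theta_{\Pi}})(\phi)=\int_{\tG}\overline{\Theta_{\Pi}}f_{\phi}$ therefore defines a tempered distribution on $W$. All of this applies equally to $\tG'$, for each $k$.

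\begin{lemme}\label{LemProj}
Let $\Pi$ be a genuine discrete series representation of $\tG$. If $P_{\Pi}\HH=0$, then $T(\overline{\Theta_{\Pi}})=0$. Otherwise $\Pi\in\mathscr{R}(\tG,\omega)$, the representation $\Pi'=\theta(\Pi)$ is in the discrete series, $P_{\Pi}\HH=P_{\Pi'}\HH\cong\Pi\otimes\Pi'$, and
\begin{equation}\label{TT}
d_{\Pi}T(\overline{\Theta_{\Pi}})=d_{\Pi'}T(\overline{\Theta_{\Pi'}}).
\end{equation}
\end{lemme}

\begin{proof}
Fix $v\in\HH^{\infty}$. The pairs $(u,f_{u,v})$ with $f_{u,v}\in L^{2}(\tG)$ form a closed invariant subspace of $\HH\oplus L^{2}(\tG)$. Isotypic projections preserve such subspaces. So for any irreducible unitary $\Pi$,
\begin{equation}\label{Commute}
f_{P_{\Pi}u,v}=P_{\Pi}f_{u,v}\qquad(u,v\in\HH^{\infty}).
\end{equation}
In particular, every irreducible subrepresentation of $\HH$ is in the discrete series. Evaluating \eqref{Commute} at $1$ by \eqref{Schur} gives
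\[
d_{\Pi}T(\overline{\Theta_{\Pi}})(\phi_{u,v})=\langle P_{\Pi}u,v\rangle .
\]
The same statements hold for $\tG'$.

The von Neumann algebras generated by $\omega(\tG)$ and $\omega(\tG')$ are each other's commutants \cite[Theorem 6.1]{How}. Hence, if $P_{\Pi}\HH\neq0$, then $P_{\Pi}\HH=P_{\Sigma}\HH\cong\Pi\otimes\Sigma$ for an irreducible representation $\Sigma$ of $\tG'$. Restricting $P_{\Pi}$ to $\HH^{\infty}$ shows that $\Sigma=\theta(\Pi)$. The two sides of \eqref{TT} then agree on every $\phi_{u,v}$, hence on $S(W)$.
\end{proof}

\begin{rema}\label{RemExt}
For $N$ large, the lemma may be applied to the functions $\phi_{k}$ of Lemma \ref{LemPhi}. Indeed, the derivative at $w$ in a direction $v$ is $\partial_{m}$ with $m=w^{-1}v$. So the ordinary derivatives of $\phi_{k}$ of order $j$ are $O(\nu^{j/2-N})$. Let $\beta\in\Cc(\mathbb{R})$ equal $1$ near $0$. As $t\to\infty$, the test functions $\beta(\nu/t)\phi_{k}$ tend to $\phi_{k}$ in $L^{1}(W)$, and they are Cauchy for any prescribed Schwartz seminorm if $N$ is large enough. Thus the integrals $T(\overline{\Theta_{\Pi}})(\phi_{k})$ converge absolutely and are the limits of their truncations. Only finitely many representations will occur at a time, and we choose $N$ accordingly.
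\end{rema}

\begin{theo}[A. Paul \cite{Pau}]\label{TheoPaul}
A genuine irreducible admissible representation of $\tG'$ belongs to $\mathscr{R}(\tG',\omega_{k})$ for exactly one $k\in\{0,\dots,n\}$.
\end{theo}

\section{Proof of the character identity}\label{SecProof}

Let $\zeta_{\Pi}$ be the central character of $\Pi$, and use the Haar measures of Section \ref{SecOrbital} for formal degrees.

\begin{theo}\label{TheoChar}
Let $\Pi$ be a genuine discrete series representation of $\tG$. The integrals defining $\Chc^{*}(\overline{\Theta_{\Pi}})$ converge absolutely. If $\Pi\notin\mathscr{R}(\tG,\omega)$, then $\Chc^{*}(\overline{\Theta_{\Pi}})=0$. Otherwise $P_{\Pi}\HH\neq0$, the representation $\Pi'$ is in the discrete series, and
\[
\Chc^{*}(\overline{\Theta_{\Pi}})=\frac{\zeta_{\Pi}(\iota)}{\Theta(\iota)}\,\frac{d_{\Pi'}}{d_{\Pi}}\,\Theta_{\Pi'} .
\]
\end{theo}

\begin{proof}
Let $\varphi\in\TT_{N}$ with $N$ large. Replace $\tilde h$ by $\iota^{-1}\tilde h$ in \eqref{ChcStar}. Proposition \ref{PropOrb} and Weyl's integration formula give
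\begin{equation}\label{Left}
\Chc^{*}(\overline{\Theta_{\Pi}})(\varphi)=\frac{\zeta_{\Pi}(\iota)}{\Theta(\iota)}\,T(\overline{\Theta_{\Pi}})(\phi_{p}),
\end{equation}
with absolute convergence by Remark \ref{RemExt}. For a genuine discrete series representation $\Sigma$ of $\tG'$, Lemma \ref{LemPhi}(3) gives
\begin{equation}\label{Right}
\Theta_{\Sigma}(\varphi)=\sum_{k}T_{k}(\overline{\Theta_{\Sigma}})(\phi_{k}).
\end{equation}

The distribution $\Theta_{\Sigma}$ is invariant and has a central character, so by Proposition \ref{PropGen} it does not vanish on $\TT_{N}$. By \eqref{Right} and Lemma \ref{LemProj}, $\Sigma$ embeds in $\HH_{k}$ for some $k$. By Theorem \ref{TheoPaul}, it then embeds in $\HH_{k}$ if and only if it lies in $\mathscr{R}(\tG',\omega_{k})$. Exchanging the two groups, we see that $\Pi\in\mathscr{R}(\tG,\omega)$ if and only if $P_{\Pi}\HH\neq0$.

If $\Pi\notin\mathscr{R}(\tG,\omega)$, then \eqref{Left} vanishes by Lemma \ref{LemProj}. Otherwise, take $\Sigma=\Pi'$ in \eqref{Right}. Only the term $k=p$ survives, and \eqref{TT} gives the stated identity at $\varphi$.

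So in both cases the theorem, including the convergence, holds on $\TT_{N}$. We extend it to all test functions. For $\tilde z\in\widetilde{Z}$, put $\varphi^{\tilde z}(\tilde g')=\varphi(\tilde z^{-1}\tilde g')$. Then $\Chc_{\tilde h}(\varphi^{\tilde z})=\Chc_{\tilde h\tilde z}(\varphi)$, and $\Pi$ and $\Pi'$ have the same character on $\widetilde{Z}$. Hence
\begin{equation}\label{Central}
\Chc^{*}(\overline{\Theta_{\Pi}})(\varphi^{\tilde z})=\zeta_{\Pi}(\tilde z)\Chc^{*}(\overline{\Theta_{\Pi}})(\varphi),\qquad\Theta_{\Pi'}(\varphi^{\tilde z})=\zeta_{\Pi}(\tilde z)\Theta_{\Pi'}(\varphi),
\end{equation}
and the theorem holds on the translates of $\TT_{N}$. The distributions $\Chc_{\tilde h}$ and $\Theta_{\Pi'}$ all vanish on derivatives along conjugation, and on functions which descend to $G'$. Proposition \ref{PropGen} concludes the proof.
\end{proof}

\section{The representation $\Pi'_{1}$ and the end of the proof}\label{SecBig}

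Let $\mathscr{F}_{k}$ be the space of restrictions to $\tG'$ of the functions $f_{\phi}$, $\phi\in S(W)$, for the $k$-th pair. We give it the quotient topology.

\begin{theo}[\cite{Zhu,LZ}]\label{TheoLZ}
Every $G_{k}$-invariant tempered distribution on $W$ factors through $\mathscr{F}_{k}$. The sum $\mathscr{F}_{0}+\dots+\mathscr{F}_{n}$ is direct, and it contains the genuine functions of $\Cc(\tG')$ with continuous inclusion.
\end{theo}

In the references this is phrased in terms of the degenerate principal series $I(0)$ of $\widetilde{\U}(n,n)$: the $G_{k}$-coinvariants of $S(W)$ embed in $I(0)$, and $I(0)$ is their direct sum. We have restricted the sections to the open dense $G'\times G'$-orbit of the flag manifold, which is a copy of $G'$. The next argument refines the way this decomposition is used in \cite{GI} to prove non-vanishing of theta lifts.

\begin{prop}\label{PropBig}
If $\Pi\in\mathscr{R}(\tG,\omega)$ is in the discrete series, then $\Pi'_{1}=\Pi'$.
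\end{prop}

\begin{proof}
Let $K'$ be a maximal compact subgroup of $G'$, and let $V_{1}$ and $V$ be the $(\g',\widetilde{K}')$-modules of $\Pi'_{1}$ and $\Pi'$. Each $\ell$ in the contragredient $V_{1}^{\vee}$ gives a continuous $\tG$-map $\Lambda_{\ell}$ from $\HH^{\infty}$ to the Hilbert space of $\Pi$. By Theorem \ref{TheoChar} and Lemma \ref{LemProj}, $P_{\Pi}$ realizes the quotient map onto $\Pi\otimes\Pi'$. So for $a\in V$, the form $\ell_{a}=\langle\cdot,a\rangle\in V^{\vee}\subseteq V_{1}^{\vee}$ gives $\Lambda_{\ell_{a}}=(1\otimes\ell_{a})P_{\Pi}$.

For $\ell\in V_{1}^{\vee}$ and $a\in V$, the form $\langle\Lambda_{\ell}u,\Lambda_{\ell_{a}}v\rangle$ on $\HH^{\infty}$ is $\tG$-invariant. By Theorem \ref{TheoLZ}, it equals $b_{\ell,a}(f_{u,v})$ for a unique continuous linear form $b_{\ell,a}$ on $\mathscr{F}_{p}$. Extend $b_{\ell,a}$ by zero on the other $\mathscr{F}_{k}$ and restrict it to test functions. We obtain a genuine distribution on $\tG'$.

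The bilinear map $(\ell,a)\mapsto b_{\ell,a}$ intertwines the actions of $(\g',\widetilde{K}')$ on $V_{1}^{\vee}$ and $V$ with right and left translations. So $b_{\ell,a}$ is $\widetilde{K}'$-finite and has an infinitesimal character, and it is therefore an analytic function. Its value $b_{\ell,a}(1)$ is an invariant pairing of $V_{1}^{\vee}$ with $V$. This pairing defines a homomorphism $j:V\to V_{1}$.

Now take $\ell=\ell_{a'}$ with $a'\in V$. By \eqref{Commute} for $\Pi'$ and Schur orthogonality,
\[
\langle\Lambda_{\ell_{a'}}u,\Lambda_{\ell_{a}}v\rangle=d_{\Pi'}\int_{\tG'}f_{u,v}(\tilde g')\,\overline{\langle\Pi'(\tilde g')a',a\rangle}\,d\tilde g' .
\]
The same integral vanishes on $\mathscr{F}_{k}$ for $k\neq p$, by \eqref{Commute} and Theorem \ref{TheoPaul}. Hence $b_{\ell_{a'},a}(1)=d_{\Pi'}\ell_{a'}(a)$. This means that $d_{\Pi'}^{-1}j$ is a section of $V_{1}\to V$. Since $V_{1}$ has finite length and a unique maximal submodule, $V_{1}=V$.
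\end{proof}

Theorem \ref{TheoChar} and Proposition \ref{PropBig} together prove Theorem \ref{Main}, and so Conjecture \ref{Conj} in the case considered.

\appendix

\section{A standard estimate for unitary groups}

The following is a special case of the estimates of \cite{Li89}.

\begin{lemme}\label{LemEstimate}
For the pairs of Section \ref{SecOrbital}, $\phi\mapsto f_{\phi}|_{\tG}$ maps $S(W)$ continuously into $\mathscr{C}(\tG)$. The same holds for $\tG'$.
\end{lemme}

\begin{proof}
Write $G=K\overline{A^{+}}K$. An element $a\in\overline{A^{+}}$ has eigenvalues $e^{\pm t_{j}}$, with $t_{1}\geq\dots\geq t_{l}\geq0$ and $l=\min(p,q)$, the others being $1$. In a suitable Schr\"odinger model, $\omega(\tilde a)$ is, up to sign, the unitary dilation by $e^{t_{j}}$ in $l$ blocks of $2n$ real variables. So $|f_{u,v}(\tilde a)|\leq C(u,v)e^{-n\sum t_{j}}$, where $C(u,v)$ is a product of Schwartz seminorms.

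Harish-Chandra's function satisfies $\Xi(a)\geq e^{-\sum(n+1-2j)t_{j}}$ \cite[Theorem 4.5.3]{Wal88}. Hence $|f_{u,v}(\tilde a)|\leq C(u,v)\,\Xi(a)\,e^{-\sum t_{j}}$. Translations by $\widetilde{K}$ and derivatives act equicontinuously and continuously, respectively, on $u$ and $v$. Thus $(u,v)\mapsto f_{u,v}$ is continuous with values in $\mathscr{C}(\tG)$, and it extends to the completed tensor product $S(W)$.
\end{proof}

\end{document}
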